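\documentclass[nosumlimits,twoside]{amsart}
\usepackage{amsfonts, amsmath, amssymb}
\usepackage[all]{xy}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{example}[theorem]{\sc Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}

\newcommand\id{\mathrm{Id}}
\newcommand\A{\mathcal{A}}
\newcommand\B{\mathcal{B}}
\newcommand\CC{\mathcal{C}}
\newcommand\M{\mathcal{M}}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\Alg{\mathrm{Alg}}
\newcommand\Bialg{\mathrm{Bialg}}
\allowdisplaybreaks

\begin{document}
\title{Lifting Right Adjoints along the Monadic Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 18C15; Secondary 18A40}

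\begin{abstract}
Ardizzoni and Menini embedded the monadic decomposition of an adjunction into
a tower of inserter categories, proved that the embedding is a relative
fibration, and used this to turn an augmentation of a suitable monad into
sections of both towers. We give short, self-contained proofs of these
results. The fibration property reduces to cancelling a monomorphism. The
sections are obtained independently of it, by lifting one right adjoint along
the monadic decomposition. This also removes one hypothesis of the original
theorem and weakens two others.
\end{abstract}

\keywords{Adjunctions, Monads, Augmentations, Fibrations, Reflexive Coequalizers}
\maketitle
\tableofcontents

\section*{Introduction}

Fix an adjunction $L\dashv R:\A\to\B$ and suppose that $\A$ has coequalizers.
Replacing $R$ by its comparison functor, and repeating, one builds the
\emph{monadic decomposition}, a tower of Eilenberg-Moore categories $\B_n$.
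This construction goes back to \cite{AT}; see also \cite{MS,AHT}, its use in
Lie theory in \cite{AGM}, and the later developments in \cite{Ya,KN}. In
\cite{AM}, Ardizzoni and Menini introduced a second tower, the \emph{adjoint
decomposition}, whose categories $\B_{[n]}$ are defined with no algebra axioms
at all. They connected the two by embeddings $\Lambda_n$.
\begin{equation*}
\xymatrixcolsep{1.6cm}\xymatrixrowsep{0.7cm}
\xymatrix{
\B\ar@{=}[d]&\B_1\ar[l]_{U_{0,1}}\ar[d]^{\Lambda_1}&
\B_2\ar[l]_{U_{1,2}}\ar[d]^{\Lambda_2}&\cdots\ar[l]\\
\B&\B_{[1]}\ar[l]_{U_{[0,1]}}&\B_{[2]}\ar[l]_{U_{[1,2]}}&\cdots\ar[l]}
\end{equation*}

There are two main results in \cite{AM}. The first says that $\Lambda_n$ is a
fibration relative to the morphisms that are monic in $\B$, and gives criteria
for an object to lie in its image \cite[Theorems 4.19 and 4.20]{AM}. The
second says that an augmentation of an auxiliary monad produces compatible
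sections $\Gamma_{[n]}:\B\to\B_{[n]}$, which factor through functors
$\Gamma_n:\B\to\B_n$ \cite[Theorem 5.1 and Proposition 5.2]{AM}. These sections
underlie the general notion of combinatorial rank proposed there.

We prove both results in full. The original proofs are the only ones we know
of. They first develop a calculus of adjoint triangles, and then transport
cartesian morphisms through three auxiliary functors at each level. After
that, the structure maps of $\Gamma_{[n]}$ are constructed by descending the
augmentation along a chain of coequalizers, and the first result is invoked to
see that they satisfy the algebra axioms.

Two observations make these steps unnecessary. The first is that the forgetful
functor $\B_{[n]}\to\B$ is faithful, so that $\B_n$ can be handled directly as
a full subcategory of $\B_{[n]}$. The second is that the property
\begin{center}
\emph{$G$ preserves reflexive coequalizers and $GL$ has a right adjoint $H$}
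\end{center}
of a functor $G:\A\to\CC$ passes from $L$ to the next left adjoint $L_1$ in the
monadic decomposition. Hence $H$ lifts to every level. An augmentation is a
section $Z$ of a suitable $H$, and $\Gamma_n$ is simply the $n$-th lift of $H$
composed with $Z$.

\subsection*{Description of the results and their sources}

Section \ref{sec:1} defines the two decompositions. Beck's description of the
left adjoint of a comparison functor is recalled there. Apart from elementary
facts on adjunctions and monads, it is the only result that we quote in the
proofs.

Section \ref{sec:2} contains the first result, Theorem \ref{teo:fibr}. The
formula for $\Lambda_n$ and the statement of Lemma \ref{lem:cancel} come from
\cite[Remark 3.8 and Proposition 4.11]{AM}, and the cancellation argument
appears for $n=1$ in \cite[Lemma 4.13]{AM}. We show that it works unchanged at
every level.

Section \ref{sec:3} contains the second result, Theorem \ref{thm:main}. The
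three hypotheses on preservation of colimits made in \cite{AM} are replaced by
a single one, which follows from the first two of them. The tool is Lemma
\ref{lem:lift}. It is a variant of a classical computation, found in Beck's
thesis \cite{Beck}, in Dubuc's adjoint triangle theorem \cite{Du} and in
Linton's work on morphisms of monads \cite{Li}; our contribution is to iterate
it. Reading an augmentation as a section of a forgetful functor is also
standard, see e.g. \cite[Section 3.1]{GV}.

Section \ref{sec:4} treats the case of bialgebras, and shows that the remaining
preservation hypothesis cannot be omitted.

\section{The two decompositions\label{sec:1}}

From now on $L\dashv R:\A\to\B$ has unit $\eta$ and counit $\epsilon$, and $\A$
has coequalizers. Units and counits of other adjunctions carry the same
decorations as their functors. A \emph{reflexive coequalizer} is a coequalizer
of two morphisms having a common section.

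\begin{definition}
The \emph{monadic decomposition} starts from $\B_0:=\B$ and
$(L_0,R_0):=(L,R)$. Given $L_n\dashv R_n:\A\to\B_n$, let $\B_{n+1}$ be the
category of algebras $(X,\mu)$ over the monad $R_nL_n$, with forgetful functor
$U_{n,n+1}$. Let $R_{n+1}A:=(R_nA,R_n\epsilon_nA)$ be the comparison functor
and let $L_{n+1}$ be a left adjoint of it. We write $U_n:\B_n\to\B$ for the
composite forgetful functor.
\end{definition}

By \cite[proof of Theorem 1]{Beck}, the left adjoint $L_{n+1}$ exists and is
described as follows. Let $\pi_{n,n+1}:L_nU_{n,n+1}\to L_{n+1}$ be the natural
transformation determined by
\begin{equation}\label{eq:unit}
U_{n,n+1}\eta_{n+1}=R_n\pi_{n,n+1}\circ\eta_nU_{n,n+1}.
\end{equation}
Then $\pi_{n,n+1}(X,\mu)$ is the coequalizer of the pair
$(L_n\mu,\epsilon_nL_nX)$. This pair has the common section $L_n\eta_nX$.

\begin{definition}[{\cite[Section 2]{AM}}]
The \emph{adjoint decomposition} starts from $\B_{[0]}:=\B$,
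$(L_{[0]},R_{[0]}):=(L,R)$ and $U_{[0]}:=\id$. Suppose given
$L_{[n]}\dashv R_{[n]}:\A\to\B_{[n]}$ and a faithful functor
$U_{[n]}:\B_{[n]}\to\B$ with $U_{[n]}R_{[n]}=R$. The objects of $\B_{[n+1]}$
are the pairs $(X,x)$ with $X\in\B_{[n]}$ and $x:RL_{[n]}X\to U_{[n]}X$. A
morphism $(X,x)\to(Y,y)$ is a morphism $f:X\to Y$ such that
$U_{[n]}f\circ x=y\circ RL_{[n]}f$. Let $U_{[n,n+1]}$ be the functor that
forgets $x$, and put
\begin{equation*}
U_{[n+1]}:=U_{[n]}U_{[n,n+1]},\qquad
R_{[n+1]}A:=(R_{[n]}A,R\epsilon_{[n]}A).
\end{equation*}
The left adjoint $L_{[n+1]}$ is given by the next lemma, where
$\pi_{[n]}:LU_{[n]}\to L_{[n]}$ denotes the transpose of $U_{[n]}\eta_{[n]}$
under $L\dashv R$.
\end{definition}

\begin{lemma}
Let $\pi_{[n,n+1]}(X,x):L_{[n]}X\to L_{[n+1]}(X,x)$ be the coequalizer of
$(\pi_{[n]}X\circ Lx,\epsilon L_{[n]}X)$. Then $L_{[n+1]}\dashv R_{[n+1]}$, and
the unit satisfies
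\begin{equation}\label{eq:unit[]}
U_{[n,n+1]}\eta_{[n+1]}=R_{[n]}\pi_{[n,n+1]}\circ\eta_{[n]}U_{[n,n+1]}.
\end{equation}
\end{lemma}

\begin{proof}
Let $f:X\to R_{[n]}A$ and $g:L_{[n]}X\to A$ be transposes of each other. Then
$f$ is a morphism $(X,x)\to R_{[n+1]}A$ if and only if
$Rg\circ U_{[n]}\eta_{[n]}X\circ x=Rg$. Under $L\dashv R$ this equality becomes
$g\circ\pi_{[n]}X\circ Lx=g\circ\epsilon L_{[n]}X$. So the coequalizer
represents $\Hom((X,x),R_{[n+1]}-)$, and the unit is the $f$ that corresponds
to $g=\pi_{[n,n+1]}(X,x)$.
\end{proof}

\section{The embedding as a relative fibration\label{sec:2}}

\begin{proposition}\label{pro:Lambda}
There are fully faithful functors $\Lambda_n:\B_n\to\B_{[n]}$, injective on
objects, and isomorphisms $\lambda_n:L_{[n]}\Lambda_n\to L_n$, such that
$\Lambda_0=\id$, $\Lambda_nR_n=R_{[n]}$,
$U_{[n,n+1]}\Lambda_{n+1}=\Lambda_nU_{n,n+1}$ and
\begin{equation}\label{eq:Lambda}
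\Lambda_{n+1}(X,\mu)=(\Lambda_nX,\;U_n\mu\circ R\lambda_nX).
\end{equation}
\end{proposition}

\begin{proof}
Suppose $\Lambda_n$ is constructed; note that $U_{[n]}\Lambda_n=U_n$. Since
$\Lambda_n$ is fully faithful and $\Lambda_nR_n=R_{[n]}$, the adjunction
$L_{[n]}\dashv R_{[n]}$ restricts to $L_{[n]}\Lambda_n\dashv R_n$. Let
$\lambda_n$ be the canonical isomorphism between the two left adjoints of
$R_n$. It is compatible with units and counits; in particular
$\epsilon_n\circ\lambda_nR_n=\epsilon_{[n]}$.

Define $\Lambda_{n+1}$ by \eqref{eq:Lambda} on objects and by $\Lambda_n$ on
morphisms. As $U_n$ is faithful and $\lambda_n$ is a natural isomorphism,
$f:X\to Y$ is an algebra morphism $(X,\mu)\to(Y,\nu)$ exactly when $\Lambda_nf$
is a morphism $\Lambda_{n+1}(X,\mu)\to\Lambda_{n+1}(Y,\nu)$. For the same
reason $U_n\mu\circ R\lambda_nX$ determines $\mu$. Thus $\Lambda_{n+1}$ is
fully faithful and injective on objects. The equality of counits above gives
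$\Lambda_{n+1}R_{n+1}=R_{[n+1]}$.
\end{proof}

We identify $\B_n$ with its image, a full subcategory of $\B_{[n]}$. Since
$\lambda_n$ induces an isomorphism between $R_nL_n$ and the restriction of the
monad $R_{[n]}L_{[n]}$, formula \eqref{eq:Lambda} says that $\B_{n+1}$ has as
objects the pairs
\begin{equation}\label{eq:image}
(X,U_{[n]}\mu),\quad\text{with $X\in\B_n$ and $\mu$ an
$R_{[n]}L_{[n]}$-algebra structure on $X$.}
\end{equation}
This does not depend on the choice of the left adjoints $L_n$. We may
therefore take $L_n$ and $\eta_n$ to be the restrictions of $L_{[n]}$ and
$\eta_{[n]}$, so that $\lambda_n=\id$. By \eqref{eq:unit} and
\eqref{eq:unit[]}, $\pi_{n,n+1}$ is then the restriction of $\pi_{[n,n+1]}$.

\begin{definition}
Let $\mathsf{M}(U_{[n]})$ be the class of morphisms $m$ of $\B_{[n]}$ such that
$U_{[n]}m$ is a monomorphism. Let $\Lambda$ be a functor. A morphism $m$ is
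\emph{cartesian} for $\Lambda$ if, whenever $\Lambda m\circ u=\Lambda g$, there
is a unique $k$ with $\Lambda k=u$ and $m\circ k=g$. Given a class
$\mathsf{M}$, the functor $\Lambda$ is an \emph{$\mathsf{M}$-fibration} if each
morphism $X\to\Lambda Y$ in $\mathsf{M}$ is the image of a cartesian morphism
with codomain $Y$. It is a \emph{discrete isofibration} if each isomorphism
$X\to\Lambda Y$ is the image of a unique isomorphism with codomain $Y$.
\end{definition}

\begin{lemma}\label{lem:cancel}
Let $m:X\to Y$ be in $\mathsf{M}(U_{[n]})$, let $g:W\to Y$ be in $\B_{[n]}$,
and suppose that $U_{[n]}m\circ u=U_{[n]}g$ for some
$u:U_{[n]}W\to U_{[n]}X$. Then there is $k:W\to X$ with $U_{[n]}k=u$ and
$m\circ k=g$.
\end{lemma}

\begin{proof}
The case $n=0$ is clear. At level $n+1$, write the objects as $(W,w)$, $(X,x)$,
$(Y,y)$, and put $U:=U_{[n]}$. By induction there is $k:W\to X$ in $\B_{[n]}$
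with $Uk=u$ and $m\circ k=g$. Then
\begin{equation*}
Um\circ Uk\circ w=y\circ RL_{[n]}g=y\circ RL_{[n]}m\circ RL_{[n]}k
=Um\circ x\circ RL_{[n]}k.
\end{equation*}
Cancelling $Um$ shows that $k$ is a morphism $(W,w)\to(X,x)$.
\end{proof}

\begin{theorem}[{\cite[Theorems 4.19 and 4.20]{AM}}]\label{teo:fibr}
Let $n\in\mathbb{N}$ and $X\in\B_{[n]}$.
\begin{itemize}
\item[1)] If there is $m:X\to Y$ in $\mathsf{M}(U_{[n]})$ with $Y\in\B_n$, then
$X\in\B_n$.
\item[2)] If $\eta_{[n]}X\in\mathsf{M}(U_{[n]})$, then $X\in\B_n$.
\item[3)] If $(X,x)\in\B_{n+1}$ for some $x$, then
$\eta_{[n]}X\in\mathsf{M}(U_{[n]})$.
\end{itemize}
Moreover $\Lambda_n$ is an $\mathsf{M}(U_{[n]})$-fibration and a discrete
isofibration, and its image is full and equal to its essential image.
\end{theorem}

\begin{proof}
1) We use induction, the case $n=0$ being clear. Put $U:=U_{[n]}$ and
$T:=R_{[n]}L_{[n]}$, and let $\tau$ be the multiplication of $T$. Let
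$m:(X,x)\to(Y,U\nu)$ be in $\mathsf{M}(U_{[n+1]})$, with $(Y,U\nu)$ as in
\eqref{eq:image}. By induction $X\in\B_n$. Since $Um\circ x=U(\nu\circ Tm)$,
Lemma \ref{lem:cancel} gives $\mu:TX\to X$ with $U\mu=x$ and
$m\circ\mu=\nu\circ Tm$. Hence
\begin{gather*}
m\circ\mu\circ\eta_{[n]}X=\nu\circ\eta_{[n]}Y\circ m=m,\\
m\circ\mu\circ T\mu=\nu\circ T\nu\circ TTm=\nu\circ\tau Y\circ TTm
=m\circ\mu\circ\tau X.
\end{gather*}
As $U$ is faithful, $m$ is a monomorphism. So $\mu$ is a $T$-algebra structure
and $(X,x)\in\B_{n+1}$.

2) The codomain $R_{[n]}L_{[n]}X$ of $\eta_{[n]}X$ lies in $\B_n$, so 1)
applies.

3) By \eqref{eq:image}, $x$ is a retraction of $U_{[n]}\eta_{[n]}X$.

Finally, every morphism of a full subcategory is cartesian for the inclusion
(take $k=u$), so 1) says that $\Lambda_n$ is an
$\mathsf{M}(U_{[n]})$-fibration. Isomorphisms belong to $\mathsf{M}(U_{[n]})$,
so the full subcategory $\B_n$ is closed under isomorphisms. This gives the
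remaining assertions.
\end{proof}

\section{Sections arising from augmented monads\label{sec:3}}

An \emph{augmentation} of a monad $Q$ on $\B$ is a monad morphism
$\gamma:Q\to\id$. Equivalently, it is a natural transformation such that
$(B,\gamma B)$ is a $Q$-algebra for every $B$.

\begin{lemma}\label{lem:lift}
Let $G:\A\to\CC$ preserve reflexive coequalizers, and let $GL\dashv H$ with
counit $\delta$. Let $h:RLH\to H$ be the transpose of
$\delta\circ G\epsilon LH$. Then $H_1C:=(HC,hC)$ defines a right adjoint
$H_1:\CC\to\B_1$ of $GL_1$.
\end{lemma}

\begin{proof}
Write $f^\sharp:=\delta C\circ GLf$ for the transpose of $f:B\to HC$. For any
$a:RLB\to B$ we have $(f\circ a)^\sharp=f^\sharp\circ GLa$ and, by naturality
of $\epsilon$,
\begin{equation*}
(hC\circ RLf)^\sharp=\delta C\circ G\epsilon LHC\circ GLRLf
=f^\sharp\circ G\epsilon LB.
\end{equation*}
Therefore
\begin{equation}\label{eq:key}
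f\circ a=hC\circ RLf\quad\Longleftrightarrow\quad
f^\sharp\circ GLa=f^\sharp\circ G\epsilon LB.
\end{equation}
Take $f=hC$ and $a=R\epsilon LHC$. The equality on the right holds because
$\epsilon\circ LR\epsilon=\epsilon\circ\epsilon LR$, and the one on the left is
the associativity of $hC$. Also
$(h\circ\eta H)^\sharp=\delta\circ G(\epsilon L\circ L\eta)H=\delta$, so
$h\circ\eta H=\id$. Since $h$ is natural, $H_1$ is a functor $\CC\to\B_1$.

Now let $(B,a)\in\B_1$. As $G$ preserves reflexive coequalizers,
$G\pi_{0,1}(B,a)$ is the coequalizer of $(GLa,G\epsilon LB)$. By
\eqref{eq:key}, the rule $g\circ G\pi_{0,1}(B,a)=f^\sharp$ is then a natural
bijection between morphisms $f:(B,a)\to H_1C$ and morphisms
$g:GL_1(B,a)\to C$.
\end{proof}

\begin{proposition}\label{pro:section}
In the setting of Lemma \ref{lem:lift}, let $Z:\B\to\CC$ satisfy $HZ=\id$. Then
there are functors $\Gamma_n:\B\to\B_n$ and natural transformations
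$\gamma_n:R_nL_n\Gamma_n\to\Gamma_n$ such that
\begin{equation}\label{eq:Gamma}
\Gamma_0=\id,\qquad\Gamma_{n+1}B=(\Gamma_nB,\gamma_nB),\qquad
U_{n,n+1}\Gamma_{n+1}=\Gamma_n,
\end{equation}
and $\gamma_0=hZ$. The functors $\Gamma_{[n]}:=\Lambda_n\Gamma_n$ and the
natural transformations
$\gamma_{[n]}:=U_n\gamma_n\circ R\lambda_n\Gamma_n:
RL_{[n]}\Gamma_{[n]}\to\id$ satisfy
\begin{gather}
\Gamma_{[n+1]}B=(\Gamma_{[n]}B,\gamma_{[n]}B),\qquad
U_{[n,n+1]}\Gamma_{[n+1]}=\Gamma_{[n]},\label{eq:G1}\\
\gamma_{[n]}\circ U_{[n]}\eta_{[n]}\Gamma_{[n]}=\id,\label{eq:G2}\\
\gamma_{[n+1]}\circ R\pi_{[n,n+1]}\Gamma_{[n+1]}=\gamma_{[n]}.\label{eq:G3}
\end{gather}
\end{proposition}

\begin{proof}
Put $H_0:=H$ and apply Lemma \ref{lem:lift} to $(L_0,R_0)$, $(L_1,R_1),\dots$
in turn, always with the same $G$. We get adjunctions $GL_n\dashv H_n$ with
$H_{n+1}C=(H_nC,h_nC)$. Then
\begin{equation*}
\Gamma_n:=H_nZ,\qquad\gamma_n:=h_nZ
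\end{equation*}
satisfy \eqref{eq:Gamma}, and \eqref{eq:G1} follows from Proposition
\ref{pro:Lambda}. Recall that we take $\lambda_n=\id$. Equality \eqref{eq:G2}
is $U_n$ applied to the unit axiom of the algebras $(\Gamma_nB,\gamma_nB)$.

For \eqref{eq:G3}, put $X:=\Gamma_nB$ and $X':=\Gamma_{n+1}B=(X,\gamma_nB)$.
The composite
\begin{equation*}
\varphi:=\gamma_{n+1}B\circ R_{n+1}\pi_{n,n+1}X':R_{n+1}L_nX\longrightarrow X'
\end{equation*}
is a morphism of $R_nL_n$-algebras, and its domain is the free algebra on $X$.
By \eqref{eq:unit},
\begin{equation*}
U_{n,n+1}\varphi\circ\eta_nX=U_{n,n+1}(\gamma_{n+1}B\circ\eta_{n+1}X')=\id_X.
\end{equation*}
The only algebra morphism from the free algebra to $X'$ that extends $\id_X$ is
the structure map. So $U_{n,n+1}\varphi=\gamma_nB$, and applying $U_n$ gives
\eqref{eq:G3}.
\end{proof}

We can now prove \cite[Theorem 5.1 and Proposition 5.2]{AM}. Besides the
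augmentation and the existence of coequalizers in $\A$, the hypotheses made
there are (a) and (b) below, and that $R'$ preserves regular epimorphisms. We
do not need the last one.

\begin{theorem}\label{thm:main}
Let $L'\dashv R':\A'\to\B$ be an adjunction and let $F:\A\to\A'$ satisfy
$FL=L'$. Put $\xi:=R'F\epsilon\circ\eta'R:R\to R'F$. Then
$\epsilon'F\circ L'\xi=F\epsilon$, and $\xi L:RL\to R'L'$ is a monad morphism.

Suppose that $R'L'$ has an augmentation $\gamma'$ and that
\begin{itemize}
\item[(P)] $R'F$ preserves reflexive coequalizers.
\end{itemize}
Then $\gamma:=\gamma'\circ\xi L$ is an augmentation of $RL$, and there are
$\Gamma_n$, $\gamma_n$, $\Gamma_{[n]}=\Lambda_n\Gamma_n$ and
$\gamma_{[n]}=U_n\gamma_n\circ R\lambda_n\Gamma_n$ satisfying
\eqref{eq:Gamma}--\eqref{eq:G3}, with $\Gamma_{[0]}=\id$ and
$\gamma_{[0]}=\gamma$.

Condition \emph{(P)} holds whenever
\begin{itemize}
\item[(a)] $F$ preserves coequalizers, and
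\item[(b)] $R'$ preserves the coequalizer of each pair $(f\circ e,f)$ in which
$e$ is idempotent and $f$ is a composite of regular epimorphisms.
\end{itemize}
\end{theorem}

\begin{proof}
The equality $\epsilon'F\circ L'\xi=F\epsilon$ says that $\xi$ is the transpose
of $F\epsilon$, which is its definition. With naturality, it gives
\begin{gather*}
\xi L\circ\eta=R'F(\epsilon L\circ L\eta)\circ\eta'=\eta',\\
\xi L\circ R\epsilon L=R'F\epsilon L\circ\xi LRL
=R'\epsilon'L'\circ R'L'\xi L\circ\xi LRL.
\end{gather*}
So $\xi L$ is a monad morphism, and hence $\gamma$ is an augmentation.

Let $\CC$ be the category of algebras over $Q:=R'L'$, let $H:\CC\to\B$ be the
forgetful functor, and put
\begin{equation*}
GA:=(R'FA,R'\epsilon'FA),\qquad ZB:=(B,\gamma'B).
\end{equation*}
Then $HZ=\id$. Since $FL=L'$, the functor $GL$ is the free algebra functor, so
$GL\dashv H$ with unit $\eta'$ and with $H\delta Z=\gamma'$. Consequently
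\begin{equation*}
hZ=H(\delta\circ G\epsilon LH)Z\circ\eta'RL
=\gamma'\circ R'F\epsilon L\circ\eta'RL=\gamma.
\end{equation*}

To apply Proposition \ref{pro:section}, it remains to see that $G$ preserves
reflexive coequalizers. Let $q$ be the coequalizer of a reflexive pair $(a,b)$
in $\A$. By (P), $HGq=R'Fq$ is a reflexive coequalizer. The functor $Q=R'FL$
preserves it, by (P) again and because $L$ is a left adjoint. In particular
$QHGq$ is an epimorphism. Now an algebra morphism $k$ with
$k\circ Ga=k\circ Gb$ factors uniquely in $\B$ as $k'\circ HGq$. The equality
stating that $k'$ is an algebra morphism holds after precomposition with
$QHGq$, hence it holds. So $Gq$ is the coequalizer of $(Ga,Gb)$.

Finally assume (a) and (b), and let $s$ be a common section of a pair $(a,b)$
in $\A$. Then $f:=Fb$ is a split, hence regular, epimorphism, $e:=F(s\circ a)$
is idempotent, and $(Fa,Fb)=(f\circ e,f)$. So the coequalizer of $(a,b)$ is
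preserved by $F$ and then by $R'$. This is (P).
\end{proof}

\begin{remark}
The sections just obtained are those of \cite{AM}, so they define the same
combinatorial rank. Put $S_{[n]}:=L_{[n]}\Gamma_{[n]}$. The construction in
\cite{AM} sets $\gamma_{[n]}=\gamma'_{[n]}\circ\xi S_{[n]}$, where
$\gamma'_{[n]}$ is the unique factorization of $\gamma'$ through the
epimorphism $R'F\pi_{[n]}\Gamma_{[n]}$. By induction, it is enough to check
that our $\gamma_{[n]}$ has this form.

Let $\delta_n$ be the counit of $GL_n\dashv H_n$. By \eqref{eq:unit[]} we have
$\pi_{[n+1]}=\pi_{[n,n+1]}\circ\pi_{[n]}U_{[n,n+1]}$. Iterating the last rule
in the proof of Lemma \ref{lem:lift} thus gives
\begin{equation*}
(U_nf)^\sharp=\delta_nC\circ GL_nf\circ G\pi_{[n]}X
\qquad\text{for }f:X\to H_nC.
\end{equation*}
For $f=\id$, this shows that $\gamma'_{[n]}=H\delta_nZ$. For $f=h_nC$, using
the triangle identity in the form
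$\epsilon_{[n]}\circ\pi_{[n]}R_{[n]}=\epsilon$, it gives
$(U_nh_n)^\sharp=\delta_n\circ G\epsilon L_nH_n$. Transposing back and
composing with $Z$, we get $\gamma_{[n]}=H\delta_nZ\circ\xi S_{[n]}$.
\end{remark}

\section{Conclusions\label{sec:4}}

We end with two examples, neither of which is used above. The first shows that
Proposition \ref{pro:section} can be easier to apply than Theorem
\ref{thm:main}.

\begin{example}
Let $\M$ be an additive braided monoidal category as in
\cite[Section 6]{AM}, for instance the category of vector spaces. Let
$\widetilde{T}\dashv P:\Bialg(\M)\to\M$ be the adjunction given by tensor
bialgebras and primitive elements. Let $G:\Bialg(\M)\to\Alg^+(\M)$ be the
forgetful functor to augmented algebras. Coequalizers in both categories are
computed in $\Alg(\M)$, so $G$ preserves them. The right adjoint $H$ of
$G\widetilde{T}$ takes the augmentation ideal. Let $ZV:=\mathbf{1}\oplus V$,
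with zero product on $V$. Then $HZ\cong\id$. After transporting the algebra
structures along this isomorphism, level by level, Proposition
\ref{pro:section} yields the functors $\Gamma_n:\M\to\M_n$. No information on
the colimits preserved by $H$ is required.
\end{example}

The second example shows that an augmentation alone is not enough.

\begin{example}
Let $\A$ be the category of $\mathbb{Z}/2$-sets with at most one fixed point.
It is reflective in all $\mathbb{Z}/2$-sets, the reflection identifying the
fixed points, and so it has coequalizers. The forgetful functor $R$ to sets has
the left adjoint $LB=\mathbb{Z}/2\times B$, and the projection onto $B$ is an
augmentation $\gamma$ of $RL$. The object $L_{[1]}(B,\gamma B)$ is the
reflection of $B$ with the trivial action, which is a point when $B$ is not
empty. If $B$ has two elements, $U_{[1]}\eta_{[1]}(B,\gamma B)$ is therefore
not injective, and \eqref{eq:G2} has no solution for $n=1$. Taking $F=\id$ and
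$(L',R')=(L,R)$, we see that (P) cannot be omitted from Theorem
\ref{thm:main}.
\end{example}

\end{document}
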